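\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\e{\epsilon}
\def\d{\delta}
\def\M{\mathbf M}
\def\Orb{\mathcal O}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}
{\Large\bf Global regularity for minimal sets near $Y\times Y$:\\[3pt]
a counterexample and a sharp Bernstein theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\large\bf Abstract.}
\medskip

We construct a 2-dimensional Almgren minimal set in $\R^4$ that is asymptotic to $Y\times Y$ at infinity and is not a cone. In particular, a minimal set can be arbitrarily near $Y\times Y$ and contain no point of the same density, which answers a question of X.~Liang. The example approaches $Y\times Y$ at the rate $1/\log r$. This rate is the exact threshold for rigidity: a global minimal set that fills all the cycles of its link and approaches $Y\times Y$ any faster is a translate of $Y\times Y$.

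\section{Introduction}

The subject of this paper is the Bernstein problem for soap films: must a 2-dimensional set that is minimal in the whole of $\R^n$ be a cone? Minimality is meant in the sense of Almgren \cite{Alm}.

\begin{defn}
Let $U\subset\R^n$ be open and convex. A relatively closed set $E\subset U$ with locally finite $H^d$ measure is minimal in $U$ if
$$H^d(E\setminus\varphi(E))\le H^d(\varphi(E)\setminus E)$$
for every Lipschitz map $\varphi:U\to U$ that is the identity outside a compact subset of $U$. It is a global minimal set if $U=\R^n$.
\end{defn}

Our minimal sets are always reduced, that is, equal to the support of their measure, and $d=2$ unless we say otherwise. The ratio
$$\theta_x(r)=r^{-2}H^2(E\cap B(x,r))$$
is nondecreasing in $r$, and its limit $\theta(x)$ as $r\to0$ is the density of $E$ at $x$. If $E$ is global, the limits of $r^{-1}E$ along sequences $r\to\infty$ are minimal cones, called blow-in limits. If some point of $E$ has the same density as a blow-in limit, then $\theta_x$ is constant and $E$ is a cone. For this reason Liang \cite[(1.13)]{L1} asked which minimal cones $K$ have the following property:
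\be\label{P}
\begin{split}
&\text{every minimal set sufficiently near $K$ in $B(0,1)$ has a point}\\
&\text{in $B(0,1)$ where its density equals that of $K$ at the origin.}
\end{split}
\ee

David \cite{D} proved \eqref{P} for planes and $\Y$ sets, and \cite{L1} is devoted to unions of two almost orthogonal planes.\footnote{For two planes, whose link is disconnected, a topological hypothesis has to be added to the statements of \cite{L1}. Indeed the curve $z_1z_2=1$ in $\mathbb C^2$ is minimal, because its two coordinate projections are injective and their Jacobians add up to 1. We claim no novelty for this observation, and no result of \cite{L1} is used below.} Two cones are singled out in \cite{L1} as undecided. The first is the tetrahedral cone $\T$. It was studied in \cite{L4}, and Caselli and Lihn \cite{CL} have recently proved \eqref{P} for it in $\R^3$, so that all global minimal sets in $\R^3$ are cones. The second is
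$$C=Y\times Y\subset\R^2\times\R^2,$$
where $Y$ is the union of three half lines that meet at $120^\circ$ angles. Its link is the graph $K_{3,3}$, drawn with nine quarter circles, and its density is $\Theta=9\pi/4$.

The known results on $C$ are rigidity results. Liang proved that $C$ is minimal and that no other minimal cone in $\R^4$ has its topology \cite{L2}, and later that it is unique for its boundary and sliding stable \cite{L3}. Nevertheless \eqref{P} fails for $C$.

\begin{thm}\label{main}
There is a global minimal set $E\subset\R^4$ that is not a cone, and such that $r^{-1}E\to Y\times Y$ as $r\to\infty$. It is the support of a locally size minimizing cycle with coefficients in $\Z_2^4$, and it is full in the sense defined below.
\end{thm}

Our second result says what remains of the Bernstein property. If $C$ is a blow-in limit of $E$, we shall see that $E\cap\partial B(0,r)$ is a graph $K_{3,3}$ for large $r$. We call $E$ \emph{full} if, for large $r$, every mod 2 cycle of this graph bounds a rectifiable mod 2 chain in $E\cap\overline B(0,r)$. This is the chain version of the condition imposed on competitors in \cite{L2}.

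\begin{thm}\label{rate}
There are absolute constants $c,A>0$ with the following property. Let $E\subset\R^4$ be a global minimal set that has $C$ as a blow-in limit. Then $C$ is its only blow-in limit, and exactly one of the following holds.

(1) For all large $r$,
$$\frac c{\log r}\le d_{0,r}(E,C)\le\frac A{\log r},\qquad
\frac c{(\log r)^3}\le\Theta-\theta_0(r)\le\frac A{(\log r)^3}.$$

(2) $d_{0,r}(E,C)=O(r^{\kappa-1})$ for every $\kappa>0$.

\noindent If $E$ is full and (2) holds, then $E$ is a translate of $C$.
\end{thm}

Thus a full global minimal set with $\liminf_{r\to\infty}d_{0,r}(E,C)\log r<c$ is a cone. The set in Theorem \ref{main} satisfies (1), so the factor $\log r$ is optimal. We do not decide whether (2) can occur for a minimal set that is not full; see Remark \ref{ring}.

Here is the idea. Tilting one factor of $Y\times Y$ towards the other changes the length of the link only at the third order, and the cubic term takes both signs. We tilt in a direction that shortens the link, and solve Plateau's problem. The solution is near $C$, but its boundary is too short to allow a point of density $\Theta$. So it stops looking like $C$ at some small scale, and we magnify that scale.

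Several ingredients are borrowed. Perturbing the boundary of a cone and rescaling goes back to Hardt and Simon \cite{HS}, and our stopping time is modelled on that of \cite{L1}. The relation between a cubic obstruction and logarithmic convergence is due to Adams and Simon \cite{AS} for cones with smooth links. Section 5 adapts the log-epiperimetric method of \cite{EnSV,EdSV}, also developed for smooth links. The nine projections in Section 2 are Liang's \cite{L2}.

Sections 2 and 3 contain the facts about $C$ that we need. The example is constructed in Section 4. Section 5 gives the upper bounds in Theorem \ref{rate}, and Section 6 gives the dichotomy. In Section 7 we prove the rigidity statement and draw some consequences.

\medskip
\noindent\textbf{Some useful notation}

$B_r=B(0,r)$; the letters $A$ and $c$ denote positive absolute constants that may change from line to line;

$d_{x,r}(E,F)=r^{-1}\max\{\sup_{E\cap B(x,r)}\dist(\cdot,F),\ \sup_{F\cap B(x,r)}\dist(\cdot,E)\}$;

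$\R^4=V\oplus W$ is the sum of two orthogonal planes; $v_1,v_2,v_3\in V$ and $w_1,w_2,w_3\in W$ are unit vectors with $\sum v_j=\sum w_k=0$;

$v_j^\perp\in V$ and $w_k^\perp\in W$ are their rotations by $90^\circ$;

$\Pi_{jk}$ is the plane spanned by $v_j,w_k$, and $\omega_{jk}=v_j^*\wedge w_k^*$ is its area form;

$F_{jk}=\{sv_j+s'w_k:s,s'\ge0\}$, so that $C=\bigcup F_{jk}$;

$\Gamma=C\cap\partial B_1$ has length $L_0=2\Theta$, and $\Orb=\{OC:O\in O(4)\}$;

for $x\in E$, $x^T$ and $x^\perp$ are the parts of $x$ tangent and normal to $E$.

\section{Regularity and projection properties for minimal sets near $Y\times Y$}

We use the following standard facts; see \cite{Alm,D}. A minimal set is rectifiable, and defines a stationary varifold of multiplicity one. Sequences of minimal sets subconverge, locally in Hausdorff distance and as measures, to minimal sets. Blow-up and blow-in limits are minimal cones.

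We also use the regularity theorems of Allard \cite{All} and Simon \cite{S} (see also \cite{CES}). They say that a stationary integral varifold which is weakly near a plane or a $\Y$ set of multiplicity one in a ball is a $C^1$ perturbation of that set in a smaller ball. Moreover the $C^1$ norm of the perturbation is at most a constant times the normalized $L^2$ distance to the set. Away from the origin $C$ has only these two local models. Covering $\Gamma$ by finitely many balls, we get the next lemma.

\begin{lem}\label{reg}
There is $\e_1>0$ such that the following holds when $E$ is minimal in $B_{2r}$ and $d_{0,2r}(E,C)\le\e_1$. Near $\partial B_r$, the set $E$ consists of nine $C^1$ faces that meet along six $C^1$ curves, all transversal to the spheres. The net $r^{-1}(E\cap\partial B_r)$ is the image of an embedding $\gamma:\Gamma\to\partial B_1$ that is $C^1$ on each closed arc. Set
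$$\e(r)^2=r^{-4}\int_{E\cap B_{2r}\setminus B_{r/2}}\dist(x,C)^2.$$
Then $\|\gamma-\mathrm{id}\|_{C^1}\le A\e(r)$, and along the arc $\gamma_{jk}=\gamma(\Gamma\cap F_{jk})$ the angle between the face and $\Pi_{jk}$ is at most $A\e(r)$.
\end{lem}

In this situation, every Lipschitz map $f:C\cap\overline B_1\to\R^4$ with $f=\gamma$ on $\Gamma$ satisfies
\be\label{comp}
\theta_0(r)\le H^2(f(C\cap\overline B_1)).
\ee
To see this, take $r=1$. A thin inner collar of $E\cap\partial B_1$ in $E$ is bi-Lipschitz to $\Gamma\times[0,1]$. Map it onto $C\cap\overline B_1$, send the rest of $E\cap B_1$ to the origin, and compose with $f$. This map, extended by the identity on $E\setminus B_1$, is the restriction to $E$ of a Lipschitz deformation of $\R^4$.

\medskip
Next we introduce chains. Let $g_1,g_2,g_3$ be the nonzero elements of $\Z_2^2$, and let $G=\Z_2^2\otimes\Z_2^2\simeq\Z_2^4$. Give every nonzero element of $G$ the norm 1. The mass $\M(T)$ of a rectifiable $G$-chain $T$ is then its size, the measure of the set where its coefficient $g(x)$ is not zero. Since $\sum g_j=0$,
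$$[C]=\sum_{j,k}g_j\otimes g_k\,[F_{jk}]$$
is a cycle.

Fleming's theory \cite{F} provides compactness, rectifiability, and mass minimizers with prescribed boundary. As usual, a minimizer has a lower density bound away from its boundary, so its mass measure is $H^2$ restricted to its support. That support is a minimal set, because $\M(\varphi_\#T)\le H^2(\varphi(\operatorname{spt}T))$. A limit of locally minimizing cycles is locally minimizing, and the mass measures converge.

Let $\chi_a:\Z_2^2\to\Z_2$ be the homomorphism with kernel $\{0,g_a\}$. For $1\le a,b\le3$ put
$$\chi_{ab}=\chi_a\otimes\chi_b:G\to\Z_2,\qquad p_{ab}(x)=(x\cdot v_a^\perp,\ x\cdot w_b^\perp).$$
The chain $\chi_{ab}[C]$ consists of the four faces with $j\ne a$ and $k\ne b$. The map $p_{ab}$ sends them onto the four quadrants of $\R^2$, with Jacobian $3/4$. Let $s^{ab}_{jk}$ be the sign of $(v_j\cdot v_a^\perp)(w_k\cdot w_b^\perp)$. Since $\sum_{a\ne j}\operatorname{sign}(v_j\cdot v_a^\perp)v_a^\perp=\sqrt3\,v_j$, we have
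\be\label{forms}
\sum_{a\ne j,\ b\ne k}s^{ab}_{jk}\ p_{ab}^*(dx_1\wedge dx_2)=3\omega_{jk}.
\ee
For a 2-plane $P$, let $J_Pp_{ab}\ge0$ be the Jacobian of $p_{ab}$ on $P$. For $g\in G$, define the defect
$$e(g,P)=1-\frac13\sum_{\chi_{ab}(g)=1}J_Pp_{ab}.$$
We need a quantitative form of Liang's inequality $e\ge0$.

\begin{lem}\label{defect}
If $g$ is not of the form $g_j\otimes g_k$, then $e(g,P)\ge1/18$. Also
$$\min\{1-|\omega_{jk}(P)|,\ 1/3\}\le e(g_j\otimes g_k,P)\le1-|\omega_{jk}(P)|.$$
\end{lem}

\begin{proof}
Let $M(v,w)=(v^*\wedge w^*)(P)$ for $v\in V$, $w\in W$, so that $J_Pp_{ab}=|M(v_a^\perp,w_b^\perp)|$. By Wirtinger's inequality, the sum of the two singular values of $M$ is at most 1.

Let $g=g_j\otimes g_k$, and write $M$ in the bases $(v_j,v_j^\perp)$ and $(w_k,w_k^\perp)$. The four Jacobians are the absolute values of
$$\tfrac14\big(3\sigma\sigma'M_{11}-\sqrt3\,\sigma M_{12}-\sqrt3\,\sigma'M_{21}+M_{22}\big),\qquad\sigma,\sigma'=\pm1.$$
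A signed sum of these four numbers is either one of $\pm3M_{11}$, $\pm\sqrt3M_{12}$, $\pm\sqrt3M_{21}$, $\pm M_{22}$, or has the form
$$\tfrac12(\pm3M_{11}\pm\sqrt3M_{12}\pm\sqrt3M_{21}\pm M_{22}).$$
As $\sum M_{il}^2\le1$, it is at most $\max\{3|M_{11}|,2\}$. This proves the lower bound. The upper bound follows from \eqref{forms}.

For $g=0$ the defect is 1. The six remaining elements are $g_1\otimes g_k+g_2\otimes g_l$ with $k\ne l$. For each of them, after a permutation of the indices $b$, we have $\chi_{ab}(g)=1$ exactly when $a\ne b$. By convexity it suffices to bound $\sum_{a\ne b}\alpha_a\beta_b$, where $\alpha_a=|v\cdot v_a^\perp|$ and $\beta_b=|w\cdot w_b^\perp|$ for unit vectors $v,w$. Write $\alpha=\bar\alpha(1,1,1)+\alpha'$ with $\sum\alpha'_a=0$, and similarly for $\beta$. Then $\bar\alpha\le2/3$ and $|\alpha'|^2=3/2-3\bar\alpha^2$, so
$$\sum_{a\ne b}\alpha_a\beta_b=6\bar\alpha\bar\beta-\alpha'\cdot\beta'\le\tfrac32+\tfrac32(\bar\alpha^2+\bar\beta^2)\le\tfrac{17}6.$$
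Hence $e\ge1/18$.
\end{proof}

The following is a version for chains of the minimality and uniqueness theorems of \cite{L2,L3}. Let $Q$ be the product of the closed discs of radius $\rho$ about the origin in $V$ and $W$.

\begin{pro}\label{unique}
Let $T$ be a locally rectifiable $G$-cycle that equals $[C]$ outside a compact subset of the interior of $Q$. If $\M(T\llcorner Q)\le\M([C]\llcorner Q)=9\rho^2$, then $T=[C]$.
\end{pro}

\begin{proof}
The planar chain $(p_{ab})_\#\chi_{ab}(T\llcorner Q)$ is determined by its boundary, so it is a square of area $3\rho^2$. Summing over $a,b$, we get $\M(T\llcorner Q)\ge9\rho^2+\int_Q e\,d\|T\|$. Hence $e=0$ almost everywhere. By Lemma \ref{defect}, almost every point of $T$ has a coefficient $g_j\otimes g_k$ and the corresponding tangent plane $\Pi_{jk}$.

Let $S_{b,s}$ be the slice of the $\Z_2^2$-chain $(\mathrm{id}\otimes\chi_b)(T\llcorner Q)$ by the hyperplane $x\cdot w_b^\perp=s$. The coarea formula gives
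$$\sum_b\int\M(S_{b,s})\,ds=\sqrt3\,\M(T\llcorner Q)\le9\sqrt3\,\rho^2.$$
For almost every $s$ with $|s|<\sqrt3\rho/2$, the boundary of $S_{b,s}$ is $\sum_jg_j[\rho v_j+w]$ for some $w\in W$. Applying the $\chi_a$, we see that $S_{b,s}$ contains arcs joining these three points. By the solution of Steiner's problem its mass is at least $3\rho$, with equality only for the tripod, which is the corresponding slice of $[C]$.

These slices already account for $9\sqrt3\rho^2$. So almost all slices agree with those of $[C]$, and $T$ is carried by $C$. Then $T-[C]$ is a compactly supported cycle in $C$, which vanishes by the constancy theorem.
\end{proof}

\section{Estimates for the length of nets near $\Gamma$}

For $q=(a_1,a_2,a_3,b_1,b_2,b_3)\in(\partial B_1)^6$ near $q_0=(v_1,v_2,v_3,w_1,w_2,w_3)$, let
$$L(q)=\sum_{j,k}\arccos(a_j\cdot b_k)$$
be the length of the geodesic net with these vertices.

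\begin{pro}\label{loj}
For $q$ near $q_0$ we have $|L(q)-L_0|\le A|\nabla L(q)|^{3/2}$, and $\nabla L(q)=0$ only if $q\in O(4)q_0$.
\end{pro}

\begin{proof}
Set $c_{jk}=a_j\cdot b_k$, and
$$\bar a=\sum a_j,\qquad\bar b=\sum b_k,\qquad\Xi=\frac49\sum c_{jk}\,v_j\otimes w_k,\qquad N=|\bar a|+|\bar b|.$$
We view $\Xi$ as a linear map from $W$ to $V$. The map $q\mapsto(\bar a,\bar b,\Xi)$ is a submersion at $q_0$. Indeed $\bar a$ and $\bar b$ can be varied freely, and the variation $\dot b_k=\Xi_0w_k$ fixes them and gives $\dot\Xi=\Xi_0$. We complete $(\bar a,\bar b,\Xi)$ to a system of local coordinates.

When $N=0$, the rows and columns of $(c_{jk})$ have zero sum, and therefore $c_{jk}=v_j\cdot\Xi w_k$. So in general $c_{jk}-v_j\cdot\Xi w_k$ and its derivative in $\Xi$ are $O(N)$. Moreover
$$L=L_0-\bar a\cdot\bar b-\sum(\arcsin c_{jk}-c_{jk}).$$
Let $\mathcal P(\Xi)=\frac16\sum(v_j\cdot\Xi w_k)^3$. With $\zeta=e^{2\pi i/3}$ we can write
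$$v_j\cdot\Xi w_k=\operatorname{Re}(\xi_1\zeta^{k-j})+\operatorname{Re}(\xi_2\zeta^{k+j}),$$
where $(\xi_1,\xi_2)\in\mathbb C^2$ are real linear coordinates for $\Xi$. The pair $(k-j,k+j)$ runs once through $\Z_3^2$, so
\be\label{cubic}
\mathcal P(\Xi)=\tfrac38\operatorname{Re}(\xi_1^3+\xi_2^3),\qquad|\nabla\mathcal P(\Xi)|\ge c|\Xi|^2.
\ee
Differentiating $L$, we find
\begin{align*}
\partial_{(\bar a,\bar b)}L&=-(\bar b,\bar a)+O(N^2+|\Xi|^2),\\
\partial_\Xi L&=-\nabla\mathcal P(\Xi)+O(N^2+N|\Xi|+|\Xi|^4).
\end{align*}
Together with \eqref{cubic}, these give $N+|\Xi|^2\le A|\nabla L|$ near $q_0$. Since $|L-L_0|\le A(N^2+|\Xi|^3)$, the inequality follows. At a critical point $N=0$ and $\Xi=0$. Then the $a_j$ and the $b_k$ form two equilateral triangles centered at 0, in orthogonal planes.
\end{proof}

We recover the local part of the isolation theorem of \cite[Section 6]{L2}.

\begin{cor}\label{isol}
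There is $\e_0>0$ such that every minimal cone $K\subset\R^4$ centered at 0 with $d_{0,1}(K,C)\le\e_0$ belongs to $\Orb$.
\end{cor}

\begin{proof}
By Lemma \ref{reg} the link of $K$ is a net near $\Gamma$. It is stationary, so its arcs are geodesics and its vertices form a critical point of $L$.
\end{proof}

We shall also need a Poincar\'e inequality. Consider families $n=(n_{jk})$ of $C^1$ maps $n_{jk}:[0,\pi/2]\to\Pi_{jk}^\perp$, with the $L^2$ norm $\|\cdot\|$. We say that $n$ is compatible if there are vectors $a_j,b_k\in\R^4$ whose components in $\Pi_{jk}^\perp$ are $n_{jk}(0)$ and $n_{jk}(\pi/2)$ respectively. For $z\in\R^4$, let $n^z_{jk}$ be the component of $z$ in $\Pi_{jk}^\perp$, seen as a constant map.

\begin{lem}\label{poinc}
If $n$ is compatible, then $\min_z\|n-n^z\|\le\|n'\|$.
\end{lem}

\begin{proof}
Let $f_{jk}=n_{jk}\cdot v_j^\perp$. Split the space of $3\times3$ arrays orthogonally into three parts: the arrays with zero sum in $k$ for each $j$, the constant arrays, and the arrays $(z\cdot v_j^\perp)$ with $z\in V$. The first component of $f$ vanishes at 0, because $f_{jk}(0)$ does not depend on $k$. The second vanishes at $\pi/2$, because $\sum_jb_k\cdot v_j^\perp=0$. We choose the $V$ part of $z$ so as to remove the mean of the third.

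On $[0,\pi/2]$, we have $\int|u|^2\le\int|u'|^2$ whenever $u$ vanishes at an endpoint or has mean zero. This applies to all three components. The array $n_{jk}\cdot w_k^\perp$ is treated in the same way, with the $W$ part of $z$.
\end{proof}

\section{A tilted boundary, and a stopping time argument}

For small $\lambda\ge0$ set $b_k^\lambda=\cos\lambda\,w_k+\sin\lambda\,v_k$. Let $\Lambda_\lambda$ be the union of the nine segments $[v_j,b_k^\lambda]$. Let $T_\lambda$ minimize mass among $G$-chains with boundary $\sum g_j\otimes g_k\,[v_j,b_k^\lambda]$. Its support $E_\lambda$ lies in the convex hull of $\Lambda_\lambda$, and is minimal in $B_{1/2}$.

\begin{pro}\label{tilt}
As $\lambda\to0$, $T_\lambda\to[C]$ and $E_\lambda\to C$ in $B_{1/2}$. There is $\rho_0\in\,]0,1/4[$ such that, for all small $\lambda>0$, the density of $E_\lambda$ is less than $\Theta$ at every point of $B_{\rho_0}$.
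\end{pro}

\begin{proof}
The mass of $T_\lambda$ is at most that of the cone from 0 over its boundary. So any limit of the $T_\lambda$ has the same boundary as the part of $[C]$ cut off by $\Lambda_0$, and no larger mass. By Proposition \ref{unique}, applied after adding the rest of $[C]$, the limit is that part of $[C]$. The supports converge because of the lower density bound.

For the second statement we use the argument of Ekholm, White and Wienholtz \cite{EWW}; see \cite{GY} for graphs. Let $X$ be a smooth vector field. Push $T_\lambda$ by $\mathrm{id}-sX$ and add the strips swept by its boundary. This gives a competitor, and letting $s\to0^+$ we obtain
$$\int_{E_\lambda}\dv_{E_\lambda}X\le\int_{\Lambda_\lambda}|X^N|,$$
where $X^N$ is the component of $X$ normal to the segments. Fix $x\in B_{1/2}$, and take $X(y)=(y-x)/(|y-x|^2+\rho^2)$. Its divergence on any plane is at least $2\rho^2(|y-x|^2+\rho^2)^{-2}$. Letting $\rho\to0$, we get
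\be\label{vision}
2\theta(x)\le\mathcal L(\lambda,x):=\sum_{j,k}\angle(v_j-x,\ b_k^\lambda-x).
\ee

At $\lambda=0$ the cosine of the angle with index $(j,k)$ is
$$-x\cdot(v_j+w_k)+|x|^2-(x\cdot(v_j+w_k))^2+O(|x|^3).$$
Hence $\mathcal L(0,x)=L_0-\frac92|x|^2+O(|x|^3)$, and for small $\lambda$ the function $\mathcal L(\lambda,\cdot)$ is concave on a fixed ball $B_{\rho_0}$. It is invariant under the rotation $v_j\mapsto v_{j+1}$, $w_k\mapsto w_{k+1}$, which fixes no nonzero vector. So its gradient vanishes at 0, and 0 is its maximum point on $B_{\rho_0}$. With $s=\sin\lambda>0$,
$$\mathcal L(\lambda,0)=3\arccos s+6\arccos(-s/2)=L_0-3\big(\arcsin s-2\arcsin(s/2)\big).$$
This is less than $L_0=2\Theta$, because $\arcsin$ is strictly convex on $[0,1]$.
\end{proof}

\begin{pro}\label{exist}
There is a locally minimizing $G$-cycle in $\R^4$ whose support $E$ is not a cone, has all its blow-in limits in $\Orb$, and is full.
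\end{pro}

\begin{proof}
Set $\beta(F,x,r)=\inf_{K\in\Orb}d_{x,r}(F,x+K)$. Two translates of cones in $\Orb$ that agree near the vertex of one of them have the same vertex. By compactness, there is a function $\eta(\e)$, tending to 0 with $\e$, such that for every closed set $F$,
\be\label{centers}
\beta(F,x,r)\le\e,\quad\beta(F,x',r/2)\le\e,\quad|x-x'|\le r/4\quad\Longrightarrow\quad|x-x'|\le\eta(\e)r.
\ee
Fix a small $\e$, so that $\e'=4\e+8\eta(\e)$ is much smaller than $\e_0$ and $\e_1$.

Let $\lambda>0$ be small, $r_i=2^{-i}\rho_0$ and $x_0=0$. Suppose that $x_i$ is defined and $\beta(E_\lambda,x_i,r_i)\le\e$. We look for $x_{i+1}\in\overline B(x_i,r_i/4)$ with $\beta(E_\lambda,x_{i+1},r_{i+1})\le\e$, and we take $x_{i+1}=x_i$ whenever this is allowed. If there is no such point, we stop.

If $x_n$ is defined, \eqref{centers} gives $|x_n-x_i|\le2\eta(\e)r_i$ for $i\le n$. Comparing a radius $r$ with an $r_i\in[2r,4r]$, we get
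\be\label{scales}
\beta(E_\lambda,x_n,r)\le\e'\qquad\text{for }r_n/4\le r\le\rho_0/2.
\ee
Suppose that the process never stops. Then the $x_n$ converge to a point of $E_\lambda\cap B_{\rho_0}$. By \eqref{scales} and Corollary \ref{isol}, the blow-up limits at this point belong to $\Orb$. So its density is $\Theta$, which contradicts Proposition \ref{tilt}.

Thus there is a last index $n=n(\lambda)$. Since $E_\lambda\to C$, we have $n(\lambda)\to\infty$ as $\lambda\to0$. Along a sequence $\lambda\to0$, the images of $T_\lambda$ under $y\mapsto(y-x_n)/r_n$ converge to a locally minimizing cycle $T$ in $\R^4$. Their supports converge to the support $E$ of $T$. By \eqref{scales}, $\beta(E,0,r)\le\e'$ for $r\ge1/4$. So all blow-in limits of $E$ are in $\Orb$, again by Corollary \ref{isol}.

Suppose that $E$ is a cone with vertex $y$. Then $E=y+K$ with $K\in\Orb$. If $\e$ was chosen small enough, $\beta(E,0,1)\le\e'$ forces $|y|<1/4$. But then, for small $\lambda$ in our sequence, $x_n+r_ny$ is an admissible choice for $x_{n+1}$. This contradicts the definition of $n$.

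It remains to check that $E$ is full. For small $\lambda$, the coefficients of $T_\lambda$ on its nine faces near $\partial B(x_n,\rho_0/4)$ are the $g_j\otimes g_k$, because $T_\lambda\to[C]$. By \eqref{scales} and Lemma \ref{reg}, these faces continue inwards as far as $\partial B(x_n,r_n)$. The coefficients are constant along them. So for $r\ge1$ the nine faces of $E$ near $\partial B_r$, suitably labelled, carry the coefficients $g_j\otimes g_k$ in $T$. The chains $\chi_{ab}(T\llcorner B_r)$ then fill the nine cycles of length four in $E\cap\partial B_r$, and these generate all its mod 2 cycles.
\end{proof}

\section{A competitor, and upper estimates at infinity}

From now on, $E$ is any global minimal set in $\R^4$ that has $C$ as a blow-in limit. The set of its blow-in limits is connected, since it is the limit set of a continuous precompact curve. By Corollary \ref{isol} it is contained in $\Orb$. So for all large $r$, Lemma \ref{reg} applies after a rotation, which for the moment may depend on $r$.

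We use the variable $t=\log r$, always assumed large. Let $\Gamma_t=(e^{-t}E)\cap\partial B_1$, let $\ell(t)$ be its length, and set
$$\d(t)=\Theta-\theta_0(e^t)\ge0.$$
The divergence theorem and the coarea formula give
\be\label{mono}
\theta_0(e^t)=\frac12\int_{\Gamma_t}|x^T|,\qquad
m(t)^2:=-\d'(t)=\int_{\Gamma_t}\frac{|x^\perp|^2}{|x^T|}\ge\ell(t)-2\theta_0(e^t).
\ee
We take $m\ge0$ and put $I(t)=\int_t^\infty m$. By the Cauchy--Schwarz inequality,
\be\label{CS}
I(t)-I(t+s)\le\sqrt{s\,\d(t)}\qquad\text{for }s\ge0.
\ee

\begin{pro}\label{upper}
For large $t$, $\d(t)\le At^{-3}$ and $I(t)\le At^{-1}$.
\end{pro}

\begin{proof}
We first prove that
\be\label{epi}
\theta_0(e^t)\le\tfrac12\ell(t)-c\,(L_0-\ell(t))^{4/3}\qquad\text{if }\ell(t)<L_0.
\ee
Let $q$ be the sextuple of vertices of $\Gamma_t$. As $L(q)\le\ell(t)<L_0$, Proposition \ref{loj} shows that
\be\label{two}
L_0-\ell(t)\le A|\nabla L(q)|^{3/2},\qquad\ell(t)-L(q)\le A|\nabla L(q)|^{3/2}.
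\ee

Parametrize an arc of $\Gamma_t$ by arclength, $\gamma:[0,l]\to\partial B_1$, from the vertex $a$ to the vertex $b$. Let $Z_a\perp a$ and $Z_b\perp b$ be the components of $\nabla L(q)$ at these vertices. Since $l$ is near $\pi/2$, there is a unique solution of $Z''+Z=0$ with $Z(0)=Z_a$ and $Z(l)=Z_b$. On the planar sector with polar coordinates $(s,\sigma)\in[0,1]\times[0,l]$, set
$$f(s,\sigma)=s\gamma(\sigma)-\mu\,s(1-s)Z(\sigma).$$
The area of its image is at most its Dirichlet energy, and
$$\frac12\int|\nabla f|^2\le\frac l2-\frac\mu6\int_0^l(\gamma'\cdot Z'-\gamma\cdot Z)+A\mu^2|\nabla L(q)|^2.$$
An integration by parts gives
$$\int_0^l(\gamma'\cdot Z'-\gamma\cdot Z)=\big[\gamma\cdot Z'\big]_0^l=-\frac{Z_a\cdot b+Z_b\cdot a}{\sin l}.$$
If $l$ were replaced by $\arccos(a\cdot b)$, the sum of these terms over the nine arcs would be exactly $|\nabla L(q)|^2$. By \eqref{two}, the error made is at most $A|\nabla L(q)|^{5/2}$.

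The nine maps $f$ agree on the common sides of the sectors, so \eqref{comp} applies. For a small absolute constant $\mu$ it gives $\theta_0(e^t)\le\frac12\ell(t)-c|\nabla L(q)|^2$. Now \eqref{epi} follows from \eqref{two}.

If $\ell(t)\ge L_0-\d(t)$, then \eqref{mono} gives $-\d'\ge\d$. Otherwise \eqref{mono} and \eqref{epi} give $-\d'\ge c\d^{4/3}$. Since $\d\to0$, the second inequality holds in both cases, and we integrate it to get $\d(t)\le At^{-3}$. Finally \eqref{CS} yields $I(t)\le\sum_{i\ge0}(2^it\,\d(2^it))^{1/2}\le A/t$.
\end{proof}

In the rest of the paper, $\e(r)$ is the quantity of Lemma \ref{reg} for the fixed cone $C$.

\begin{pro}\label{drift}
For large $t$, $\e(e^t)\le AI(t-1)$. In particular $C$ is the only blow-in limit of $E$.
\end{pro}

\begin{proof}
Let $\psi(x)=\dist(x/|x|,C)$ and $h(t)=\int_{\Gamma_t}\psi^2|x^T|$. The function $\psi$ is constant on rays, and its local Lipschitz constant is at most $1/|x|$. So its derivative along $x^T=x-x^\perp$ is at most $|x^\perp|/|x|$ in absolute value. Since $\dv_E(x/|x|^2)\ge0$, we get
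$$\dv_E(\psi^2x/|x|^2)\ge-2\psi|x^\perp|/|x|^3.$$
We integrate this over an annulus and find, for $t\le t'$,
$$h(t)\le h(t')+A\int_t^{t'}\sqrt h\,m.$$
Applying this at a point where $h$ is largest on $[t,t']$, we obtain $\sqrt{h(t)}\le\sqrt{h(t')}+AI(t)$. Now let $t'\to\infty$ along a sequence for which $e^{-t'}E\to C$. This gives $h(t)\le AI(t)^2$, and the bound for $\e$ follows from the coarea formula. Every blow-in limit is therefore contained in $C$. As it belongs to $\Orb$, it equals $C$.
\end{proof}

Lemma \ref{reg} now applies with $C$ itself for all $r$ larger than some $r_0$. Hence
\be\label{haus}
d_{0,R}(E,C)\le\frac AR\Big(r_0+\sup_{r_0\le r\le R}r\,\e(r)\Big),
\ee
which is at most $A/\log R$ for large $R$. This proves the upper bounds in Theorem \ref{rate}.

Theorem \ref{main} also follows. The set in Proposition \ref{exist} has, after a rotation, $C$ as a blow-in limit, and Proposition \ref{drift} shows that $r^{-1}E\to C$.

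\section{Lower estimates, and the two possible speeds}

The next inequality says that the quadratic terms alone would force $\d$ to decay like $e^{-2t}$, as it does for a translate of $C$.

\begin{pro}\label{ode}
For large $t$, $\d'(t)\le-2\d(t)+A\e(e^t)^3$.
\end{pro}

\begin{proof}
Write $\e=\e(e^t)$, and let $a_j,b_k$ be the vertices of $\Gamma_t$. We parametrize the arc from $a_j$ to $b_k$ by the polar angle in $\Pi_{jk}$:
\be\label{param}
x=\sqrt{1-|n_{jk}|^2}\,(\cos\phi\,v_j+\sin\phi\,w_k)+n_{jk}(\phi),\qquad\phi^0_{jk}\le\phi\le\frac\pi2-\phi^1_{jk}.
\ee
Here $n_{jk}\in\Pi_{jk}^\perp$, and $n$, $n'$, $\phi^0$, $\phi^1$ and $x^\perp$ are $O(\e)$. We have $\tan\phi^0_{jk}=(a_j\cdot w_k)/(a_j\cdot v_j)$ and $\sum w_k=0$. Therefore $\sum_k\phi^0_{jk}=O(\e^3)$, and in the same way $\sum_j\phi^1_{jk}=O(\e^3)$.

We rescale the intervals affinely to $[0,\pi/2]$. Then $n$ is compatible, and \eqref{param} gives
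\be\label{expand}
\ell(t)=L_0+\tfrac12(\|n'\|^2-\|n\|^2)+O(\e^3),\qquad
\int_{\Gamma_t}x=\sum_{j,k}\int n_{jk}+O(\e^2).
\ee
Choose $z$ to minimize $\|n-n^z\|$. Then $|z|\le A\e$, and $n-n^z$ is orthogonal to $n^z$. Lemma \ref{poinc} gives $\|n\|^2-\|n'\|^2\le\|n^z\|^2$. By \eqref{mono}, $\theta_0(e^t)\ge\frac12\ell(t)-\frac14m^2-A\e^4$. Hence
\be\label{quarter}
\d\le\tfrac14\|n^z\|^2+\tfrac14m^2+A\e^3.
\ee

It remains to bound $n^z$. The outer conormal along $\Gamma_t$ is $\nu=x^T/|x^T|=x-x^\perp+O(\e^2)$. Since $E$ is stationary in the whole ball, $\int_{\Gamma_t}\nu=0$. We take the scalar product with $z$ and use \eqref{expand}. As $x^\perp\cdot z=x^\perp\cdot n^z+O(\e^3)$, we get
$$\|n^z\|^2=\int_{\Gamma_t}x^\perp\cdot n^z+O(\e^3)\le m\|n^z\|+A\e^3.$$
So $\|n^z\|^2\le m^2+A\e^3$, and \eqref{quarter} becomes $\d\le\frac12m^2+A\e^3$.
\end{proof}

\begin{pro}\label{dich}
The set $E$ satisfies (1) or (2) in Theorem \ref{rate}.
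\end{pro}

\begin{proof}
Integrate Proposition \ref{ode} over $[t+1,t+2]$ and use Proposition \ref{drift}. For an absolute constant $A_1$ and all large $t$,
\be\label{rec}
\d(t+2)\le e^{-2}\d(t+1)+A_1I(t)^3.
\ee
For $M\ge4A_1$, consider the condition
\be\label{slow}
\text{there are arbitrarily large $t$ with $I(t)>0$ and $\d(t)\le MI(t)^3$.}
\ee

Step 1: \eqref{slow} implies $I(t)\ge1/(17Mt)$ for large $t$.

Take $t_1$ as in \eqref{slow}, so large that $2MI(t_1)\le10^{-2}$. By \eqref{CS}, $I(t_1+2)\ge\frac9{10}I(t_1)$. By \eqref{rec},
$$\d(t_1+2)\le(e^{-2}+\tfrac14)MI(t_1)^3\le MI(t_1+2)^3.$$
So the argument can be repeated at $t_1+2$, $t_1+4$, and so on. By monotonicity, $I(t)>0$ and $\d(t)\le2MI(t)^3$ for all $t\ge t_1$.

Define $t_{i+1}=t_i+(8MI(t_i))^{-1}$, a sequence that tends to infinity. By \eqref{CS}, $I\ge I(t_i)/2$ on $[t_i,t_{i+1}]$. In particular
$$\frac1{I(t_{i+1})}\le\frac1{I(t_i)}+8M(t_{i+1}-t_i).$$
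It follows that $1/I(t)\le2/I(t_1)+16M(t-t_1)$ for $t\ge t_1$, which proves the claim.

Step 2: if \eqref{slow} holds for $M=4A_1$, then (1) holds.

By Step 1, \eqref{CS} and Proposition \ref{upper}, for $K>1$ and large $t$,
$$c/t\le I(t)\le\sqrt{Kt\,\d(t)}+A/(Kt).$$
Taking for $K$ a large absolute constant, we get $\d(t)\ge ct^{-3}$. Next, Proposition \ref{ode} gives
$$\d(t)\le e^{-2K}\d(t-K)+A\sup_{t-K\le s\le t}\e(e^s)^3.$$
We increase $K$ if necessary, so that the first term on the right is at most $\d(t)/2$ for large $t$. Then $\e(e^s)\ge c/t$ for some $s\in[t-K,t]$. But $\e(e^s)\le Ae^Kd_{0,R}(E,C)$ with $R=2e^t$. Hence $d_{0,R}(E,C)\ge c/\log R$. The upper bounds were proved in Section 5.

Step 3: if \eqref{slow} fails for $M=4A_1$, then (2) holds.

When \eqref{slow} fails for a given $M$, we have $I^3\le\d/M$ for large $t$, and \eqref{rec} becomes
\be\label{lin}
\d(t+2)\le e^{-2}\d(t+1)+(A_1/M)\,\d(t).
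\ee
With $M=4A_1$ this shows that $\d$, and hence $I$, decays exponentially. By Step 1, \eqref{slow} then fails for every $M$. So \eqref{lin} holds for every $M$ when $t$ is large enough. Thus for every $\kappa\in\,]0,1[$ we have $\d(t)=O(e^{-2(1-\kappa)t})$, and $I(t)=O(e^{-(1-\kappa)t})$ by \eqref{CS}. Proposition \ref{drift} and \eqref{haus} give (2).
\end{proof}

\section{Global regularity for full sets, and consequences}

The next proposition completes the proof of Theorem \ref{rate}.

\begin{pro}\label{bern}
If $E$ is full and satisfies (2), then $E$ is a translate of $C$.
\end{pro}

\begin{proof}
The four characters $\chi_{ab}$ with $a,b\le2$ identify $G$ with $\Z_2^4$. Fill the four corresponding cycles of $E\cap\partial B_r$ for some large $r$, and continue along the faces outside $B_r$. We obtain a $G$-cycle $T$, supported in $E$, whose coefficient on the end of $E$ near $F_{jk}$ is $g_j\otimes g_k$. Let $g(x)$ be its coefficient at $x\in E$, possibly zero, and set
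$$D(r)=\int_{E\cap B_r}e(g(x),T_xE).$$
The integrand is nonnegative by Lemma \ref{defect}. On the end near $F_{jk}$ it is comparable to $\alpha^2$, where $\alpha(x)$ is the angle between $T_xE$ and $\Pi_{jk}$. By (2) and Lemma \ref{reg},
\be\label{small}
D(r)=O(r^\kappa)\quad\text{for every }\kappa>0.
\ee
We claim that for large $r$,
\be\label{growth}
D(r)\le A\,rD'(r).
\ee

Rescale so that $r=1$. Let $n$, $z$ and $\nu$ be as in the proof of Proposition \ref{ode}, and let $\tau$ be the unit tangent of $\gamma_{jk}$, directed from $a_j$ to $b_k$. The map $p_{ab}$ sends the four arcs with $j\ne a$, $k\ne b$ to a Jordan curve that is piecewise $C^1$ near a circle. The chain $(p_{ab})_\#\chi_{ab}(T\llcorner B_1)$ is the region enclosed by this curve. We compute its area by Green's formula, with origin $p_{ab}(z)$, and sum over $a,b$. By \eqref{forms},
$$H^2(E\cap B_1)-D(1)\ge\frac12\sum_{j,k}\int_{\gamma_{jk}}\omega_{jk}(x-z,\tau).$$
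On the other hand, stationarity gives
\be\label{flux}
H^2(E\cap B_1)=\frac12\sum_{j,k}\int_{\gamma_{jk}}(x-z)\cdot\nu.
\ee

The projections of $\nu$ and $\tau$ on $\Pi_{jk}$ form a positive orthonormal basis, up to an error $O(\alpha^2)$. The component of $\nu$ in $\Pi_{jk}^\perp$ is $O(\alpha)$, and that of $x-z$ is $n-n^z$. So subtracting the last two formulas gives
$$D(1)\le A\int_{E\cap\partial B_1}(\alpha^2+\alpha|n-n^z|).$$
Since $|n'|\le A\alpha$, Lemma \ref{poinc} bounds the right side by $A\int_{E\cap\partial B_1}\alpha^2$. This is at most $AD'(1)$ by the coarea formula, and \eqref{growth} is proved.

If $D$ were not identically zero, \eqref{growth} would make it grow like a positive power of $r$, contrary to \eqref{small}. So $D\equiv0$. In particular $g\ne0$ almost everywhere on $E$, and $E$ is the support of $T$. Also $\alpha=0$ on the nine ends, so $n=n^z$ by Lemma \ref{poinc}. Thus the ends lie in the planes $z+\Pi_{jk}$ for a single $z$, and $E=z+C$ outside a ball. By \eqref{flux}, $E$ and $z+C$ have the same measure in every large ball. Proposition \ref{unique} now shows that $T$ is the translate of $[C]$ by $z$.
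\end{proof}

We return to the question \eqref{P}.

\begin{cor}
The cone $Y\times Y$ does not satisfy \eqref{P}. For every $\e>0$ there is a global minimal set $F\subset\R^4$ with $d_{0,1}(F,Y\times Y)<\e$ whose density is less than $9\pi/4$ at every point.
\end{cor}

\begin{proof}
Take $F=r^{-1}E$, with $E$ as in Theorem \ref{main} and $r$ large. By monotonicity its densities are at most $\Theta$, and equality at one point would make it a cone.
\end{proof}

\begin{cor}
For all $d\ge2$ and $n\ge d+2$, there is a $d$-dimensional global minimal set in $\R^n$ that is not a cone, and whose only blow-in limit is $Y\times Y\times\R^{d-2}$.
\end{cor}

\begin{proof}
Let $T$ be the cycle of Theorem \ref{main}. Project a competitor for $T\times[\R^{d-2}]$ orthogonally on $\R^4\times\R^{d-2}$, and slice it by the projection on $\R^{d-2}$. Almost every slice is a competitor for $T$. By the coarea inequality $T\times[\R^{d-2}]$ is locally minimizing in $\R^n$, so its support $E\times\R^{d-2}$ is minimal.
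\end{proof}

\begin{rem}\label{ring}\rm
Without fullness, stationarity alone cannot give Proposition \ref{bern}. Consider the three planar pieces $\{sv_j+s'w_j:s,s'>0,\ ss'\ge1\}$ and, for $j<k$, the three surfaces
$$\Big\{av_j+bw_k+\frac{bv_k+aw_j}{a^2+b^2}\ :\ a,b\ge0,\ (a,b)\ne(0,0)\Big\}.$$
Each of these surfaces is holomorphic for the orthogonal complex structure $v_j\mapsto w_k$, $v_k\mapsto w_j$. Along the hyperbola $\{sv_j+s^{-1}w_j\}$ three pieces meet. Their conormals are proportional to $s^{-1}v_i+sw_i$, $i=1,2,3$, and add up to zero. So the union is stationary, is not a cone, and approaches $Y\times Y$ at distance $O(1/|x|)$. We do not know whether it is minimal in Almgren's sense.
\end{rem}

\end{document}
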